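\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\J}{\mathcal J}
\newcommand{\bF}{\mathbf F}
\newcommand{\bB}{\mathbf B}
\newcommand{\bH}{\mathbf H}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Weighted inequalities for iterated potential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47G10, 42B25, 31B15, 26D10}
\keywords{iterated operators; Riesz potentials; Copson operator;
testing conditions; discretization}

\begin{abstract}
We study inequalities in which any number of potential operators on $\R^d$ are
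applied in succession, with a new measure and a new power after each of them.
The measures are arbitrary, and the kernels include those of Riesz,
Riemann--Liouville, Hardy and Copson. For linear compositions, and for
superpositions with powers greater than one, we characterize the $L^p\to L^q$
inequality for all $1<p,q<\infty$. The conditions are of Muckenhoupt type if
$p<q$, of Sawyer type if $p=q$, and of Wolff type if $q<p$. For $p<q$ we also
obtain a reduction to shorter inequalities which holds for all positive powers.
The proofs rest on a discretization of the Markov chain generated by an
extremal function.
\end{abstract}

\maketitle

\section{Introduction and the main result}

Two-weight inequalities for a single operator of potential type are well
understood. Much less is known when several such operators follow one another,
separated by weights and powers. The model problem is to describe the measures
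for which
\begin{equation}\label{E:two}
\left(\int\!\left(\int\! k_2(x,z)\left(\int\! k_1(z,y)f(y)\dd\mu_0(y)\right)^{\!m}
\!\dd\mu_1(z)\right)^{\!\frac qm}\!\!\dd\mu_2(x)\right)^{\!\frac1q}
\le C\|f\|_{L^p(\mu_0)}
\end{equation}
holds for all $f\ge0$. On the half-line, with
$k_1(x,y)=k_2(x,y)=\chi_{\{y>x\}}$, this is the iterated Copson inequality,
characterized for all exponents by K\v repela and Pick~\cite{KP}. With Riesz
kernels on $\R^d$, the operator in~\eqref{E:two} is the nonlinear potential of
Havin and Maz'ya~\cite{HM} with a measure as a coefficient. Longer linear
compositions of Riesz potentials and measures appear as Green operators of
weighted elliptic operators of higher order, and as the terms of the
perturbation series of a Schr\"odinger operator.

In this paper we treat superpositions of any length in any dimension. Let
$\mu_0,\dots,\mu_n$ be locally finite Borel measures on $\R^d$, let
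$k_1,\dots,k_n$ be non-negative kernels, and put
\[
T_jh(x)=\int k_j(x,y)h(y)\dd\mu_{j-1}(y),\qquad
T_j^*h(y)=\int k_j(x,y)h(x)\dd\mu_j(x).
\]
Given positive numbers $m_1,\dots,m_n$, set $m_0=1$, $s_j=m_0\cdots m_j$,
$q=s_n$, and
\[
F_0(f)=f,\qquad F_j(f)=T_j\big(F_{j-1}(f)^{m_{j-1}}\big),\qquad
\Phi(f)=\int F_n(f)^{m_n}\dd\mu_n .
\]
For $1<p<\infty$ we estimate the optimal constant $C$ in
\begin{equation}\label{E:main}
\Phi(f)^{1/q}\le C\|f\|_{p},\qquad f\ge0,
\end{equation}
where $\|\cdot\|_p$ is the norm of $L^p(\mu_0)$. Inequality~\eqref{E:two} is the
case $n=2$, $m_1=m$, $m_2=q/m$.

The earlier work falls into two groups. On the half-line, iterated
inequalities for Hardy and Copson operators, and for kernels satisfying
Oinarov's condition or its generalizations, are studied
in~\cite{GM,GMPTU,KP,OTK,PS}. These kernels are not singular, and the methods
depend on the order of the line. In $\R^d$, the case $n=1$ is due to
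Sawyer~\cite{Saw} for $p\le q$; see~\cite{SW} for simpler conditions when $p<q$
and~\cite{LSU} for dyadic operators. For $1<q<p$ it is due to Cascante, Ortega
and Verbitsky~\cite{COV} and Tanaka~\cite{Tan}; see also~\cite{HHL}. The range
$q<1$ is studied in~\cite{HV}, and two-weight estimates for Wolff potentials
in~\cite{CO}. We know of no earlier characterization for Riesz kernels and
general measures when $n\ge2$, even for the linear composition of two
potentials.

Our approach is to regard an extremal function as a Markov chain, whose paths
visit the measures $\mu_0,\dots,\mu_n$ in turn. Each path carries $2n$ stopping
cubes, and every point of the path determines the largest of them up to a
bounded number of choices. This splits the problem into independent pieces, on
each of which one intermediate function is essentially constant.

Several ideas have antecedents. The comparison of stopping cubes is modelled on
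the parallel stopping arguments used for one operator (see~\cite{HHL}), and the
counting resembles that behind weak colouring numbers of graphs~\cite{KY}. The
use of the Euler equation is classical~\cite{HS}. Lower bounds for solutions of
sublinear equations by potentials built from local constants are due to Cao
and Verbitsky~\cite{CV}.

We now fix the notation. All functions are non-negative, $p'=p/(p-1)$, and
$r=pq/(p-q)$ if $q<p$. We use the conventions $0\cdot\infty=0/0=0$ and $0^0=1$.
A \emph{band kernel} is a function
\begin{equation}\label{E:band}
k_j(x,y)=\sum_{I,J}\lambda_j(I,J)\chi_I(x)\chi_J(y),\qquad \lambda_j(I,J)\ge0,
\end{equation}
where the sum runs over pairs of dyadic cubes with side lengths
$\ell(I)=\ell(J)$ and $\dist(I,J)\le\rho\,\ell(I)$. The constants in $\ls$ and
$\approx$ depend only on $d,\rho,n,p$ and the $m_j$.

Suppose that a kernel $k$ vanishes on the diagonal and that, for some $c>0$ and
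$D\ge1$,
\[
k(x,y)\le Dk(x',y')\quad\text{whenever}\quad |x-x'|+|y-y'|\le c|x-y|.
\]
The maximal dyadic cubes $I\times J$ with $2\diam I\le c\dist(I,J)$ partition
the complement of the diagonal, and on each of them $k$ is constant up to the
factor $D$. Hence $k$ is comparable to a band kernel. This covers the Riesz
kernels, the Riemann--Liouville kernels of every positive order, and the Hardy
and Copson kernels. The values on the diagonal are immaterial if consecutive
measures have no common atom.

We call a band kernel \emph{finite} if the sum~\eqref{E:band} is finite. By
monotone convergence, $C$ is the limit of the constants belonging to an
exhausting sequence of finite partial sums. We therefore state the results for
finite kernels, with constants independent of the number of terms. For general
kernels, the criterion is that the quantities below stay bounded along such a
sequence. Part (a) of the theorem needs no truncation, since its conditions
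increase with the kernels.

The conditions arise from cutting~\eqref{E:main} at one operator. The
\emph{head} of length $j$ with weight $W$ is the inequality
\[
\left(\int F_j(f)^{m_j}W\dd\mu_j\right)^{1/s_j}\le C_j[W]\,\|f\|_p,
\]
and $C_j[W]$ denotes its optimal constant. In particular,
$C_0[W]=\|W\|_{p'}$. The \emph{tails} $\Psi_j$ and their normalized gradients
$G_j$ are given by
\begin{align*}
\Psi_n(H)&=\int H^{m_n}\dd\mu_n, &
\Psi_j(H)&=\Psi_{j+1}(T_{j+1}H^{m_j}),\\
G_n(H)&=H^{m_n-1}, &
G_j(H)&=H^{m_j-1}\,T_{j+1}^*G_{j+1}(T_{j+1}H^{m_j}).
\end{align*}
We put $B_{j-1}(f)=T_j^*G_j(F_j(f))$ and $B_n(f)=1$. Whenever an index
$j\in\{1,\dots,n\}$ is present, we write
\[
s=s_{j-1},\qquad t=q/s,\qquad \dd\nu(f)=F_{j-1}(f)^{m_{j-1}}\dd\mu_{j-1}.
\]
For a dyadic cube $Q$ let
\[
k_{j,Q}=\sum_{I,\ J\supset Q}\lambda_j(I,J)\chi_I,\qquad
k_j^Q=\sum_{I\supset Q,\ J}\lambda_j(I,J)\chi_J,\qquad
g_{j,Q}=\chi_QG_j(\chi_Q).
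\]
For $q\le p$ we shall assume that
\begin{equation}\label{H}\tag{H}
m_1=\dots=m_l=1\ \text{ and }\ m_{l+1},\dots,m_n>1\quad
\text{for some } l\in\{0,\dots,n\}.
\end{equation}
This includes all linear compositions with $q\ge1$, and it is inherited by
every head.

It remains to define the test functions. Under~\eqref{H}, we associate a
function $S_j[W]$ with every head such that $s_j<p$, by induction on its
length. If $s_j=1$, then
\[
S_j[W]=(T_1^*\cdots T_j^*W)^{p'-1}.
\]
Otherwise the head is an inequality of the form~\eqref{E:main}, with $W\mu_j$
as its last measure. So it suffices to define the function $S$ associated
with~\eqref{E:main} when $1<q<p$. Put
\[
\phi_{j,Q}=S_{j-1}[\chi_Q],\quad \psi_{j,Q}=S_{j-1}[T_j^*g_{j,Q}],\quad
\kappa=\frac{s}{p-q},\quad \kappa^*=\frac{(t-1)(p-s)}{p-q}.
\]
For a function $h$ and a measure $\mu$, let
$\langle h,\mu\rangle_\kappa=\sup_{L>0}L^\kappa\mu(\{h\ge L\})^{1+\kappa}$,
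which is a power of a weak Lebesgue quasinorm. Define
\[
a_j(Q)=\frac{\big\langle B_{j-1}(\phi_{j,Q}),\,\nu(\phi_{j,Q})|_Q\big\rangle_\kappa}
{\|\phi_{j,Q}\|_p^{p\kappa}},\qquad
b_j(Q)=\frac{\big\langle F_j(\psi_{j,Q}),\,g_{j,Q}\,\mu_j\big\rangle_{\kappa^*}}
{\Psi_j(\chi_Q)^{\kappa^*}},
\]
and the Wolff-type potentials
\[
\bF_j=\sum_{I,J}\lambda_j(I,J)\,a_j(J)\chi_I,\qquad
\bB_j=\sum_{I,J}\lambda_j(I,J)\,b_j(I)\chi_J .
\]
Finally, let
\[
\bH_j=\bF_j+F_j(S_{j-1}[\bB_j]),\qquad
S=\sum_{j=1}^nS_{j-1}\big[T_j^*G_j(\bH_j)\big].
\]
No extremal problem is solved in this construction. It uses only integration,
powers and suprema over a real parameter.

\begin{theorem}\label{T:main}
Let $1<p<\infty$ and let $k_1,\dots,k_n$ be finite band kernels.

\textup{(a)} Let $p<q$, with $m_1,\dots,m_n\in(0,\infty)$ otherwise arbitrary.
Then $C\approx A_1+A_2$, where
\[
A_1=\max_j\sup_Q C_{j-1}[\chi_Q]\,\Psi_j(k_{j,Q})^{1/q},\qquad
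A_2=\max_j\sup_Q C_{j-1}[k_j^Q]\,\Psi_j(\chi_Q)^{1/q}.
\]

\textup{(b)} Let $p=q$ and assume~\eqref{H}. Then $C\approx A_3+A_4$, where
\[
A_3=\max_j\sup_Q\frac{\Phi(S_{j-1}[\chi_Q])^{1/q}}{\|S_{j-1}[\chi_Q]\|_p},\qquad
A_4=\max_j\sup_Q\frac{C_{j-1}[T_j^*g_{j,Q}]}{\Psi_j(\chi_Q)^{1/s-1/q}}.
\]

\textup{(c)} Let $1<q<p$ and assume~\eqref{H}. Then
$C^r\approx\|S\|_p^p\approx A_5+A_6$, where
\[
A_5=\max_j\Psi_j(\bF_j),\qquad A_6=\max_jC_{j-1}[\bB_j]^{\frac{ps}{p-s}}.
\]
\end{theorem}

Each constant $C_{j-1}[\,\cdot\,]$ belongs to a shorter inequality.
Under~\eqref{H}, at most $n$ rounds of substitution therefore give an explicit
two-sided estimate of $C$ for every $p$.

For~\eqref{E:two} we obtain such an estimate when $p<q$ and $m\ge1$, and when
$1\le m\le q\le p$. (If $m=q$, the outer operator is absorbed into the weight.)
When $p<q$ and $m<1$, part (a) reduces~\eqref{E:two} to inequalities for one
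operator. We do not treat $q\le p$ without~\eqref{H}. In particular, we do not
recover the cases of~\cite{KP} in which $q\le p$ and either $m<1$ or $m>q$.

Behind parts (b) and (c) lies the fact that $S$ approximates the extremal
function itself.

\begin{proposition}\label{P}
Let $q<p$, assume~\eqref{H}, and let the kernels be finite. Let $U$ be the
extremal function of~\eqref{E:main}, normalized by $\|U\|_p^p=\Phi(U)=C^r$. Then
$S\ls U$. Moreover, for every $\varepsilon>0$ there is $c_\varepsilon>0$,
depending only on $\varepsilon,d,\rho,n,p$ and the $m_j$, such that
\[
\int_{\{S<c_\varepsilon U\}}U^p\dd\mu_0\le\varepsilon\int U^p\dd\mu_0 .
\]
\end{proposition}

For linear compositions the recursion disappears. Put $T=T_n\cdots T_1$,
$L_j=T_1^*\cdots T_{j-1}^*$ and $M_j=T_n\cdots T_{j+1}$, where empty products are
identities. Norms with exponents $p,p'$ and $q,q'$ of functions on the first
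and last level are taken with respect to $\mu_0$ and $\mu_n$, respectively.

\begin{corollary}\label{Cor}
Let $1<p,q<\infty$, let the kernels be finite, and let $C$ be the norm of
$T\colon L^p(\mu_0)\to L^q(\mu_n)$.

\textup{(a)} If $p<q$, then
\[
C\approx\max_j\sup_Q\big(\|L_j\chi_Q\|_{p'}\|M_jk_{j,Q}\|_q+
\|L_jk_j^Q\|_{p'}\|M_j\chi_Q\|_q\big).
\]

\textup{(b)} If $p=q$, then, with $\phi=(L_j\chi_Q)^{p'-1}$ and
$\zeta=(M_j\chi_Q)^{q-1}$,
\[
C\approx\max_j\sup_Q\left(\frac{\|T\phi\|_q}{\|\phi\|_p}+
\frac{\|T^*\zeta\|_{p'}}{\|\zeta\|_{q'}}\right).
\]

\textup{(c)} If $q<p$, then
$C^r\approx\max_j\big(\|M_j\bF_j\|_q^q+\|L_j\bB_j\|_{p'}^{p'}\big)$.
\end{corollary}

For $n=1$, part (b) is Sawyer's testing theorem. In general, each further
operator contributes one more family of test functions on each side.

\section{Proofs}

We begin with some reductions. Fix a dyadic side length not exceeding that of
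any cube occurring in the kernels. A \emph{cell} is a dyadic cube of this side
length contained in an occurring cube. The cells of positive $\mu_l$-measure
are the \emph{vertices of layer $l$}. Averaging $f$ over cells leaves $F_1(f)$
unchanged and does not increase $\|f\|_p$. Hence we may regard all functions as
functions on the finitely many vertices, and extremal functions exist.

We argue by induction on $n$. Proposition~\ref{P} is trivial for $q=1$, where
$S=U$, and we assume that it holds for all heads of length less than $n$. In
particular, $\|S_{j-1}[W]\|_p$ is comparable to the norm of the corresponding
normalized extremal function.

The maps $F_j$, $\Psi_j$ and $G_j$ are homogeneous of degrees $s$, $t$ and
$t-1$. If $\mu_n$ is multiplied by $\gamma$, induction shows that $a_j$, $b_j$
and $S$ are multiplied by $\gamma^{s/(p-q)}$, $\gamma^{(p-s)/(p-q)}$ and
$\gamma^{1/(p-q)}$. Thus
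\begin{equation}\label{E:hom}
S_j[\gamma W]=\gamma^{1/(p-s_j)}S_j[W],
\end{equation}
and all our assertions are invariant under scaling of $\mu_n$.

Under~\eqref{H}, the maps $F_j,G_j,B_j$ preserve order, $\Psi_j$ is convex with
gradient $tG_j$, and
\[
\Psi_j(H)=\int HG_j(H)\dd\mu_j,\qquad \Phi(f)=\int B_{j-1}(f)\dd\nu(f).
\]
Consequently,
\begin{gather}
\Psi_j(H_1)+\Psi_j(H_2)\le\Psi_j(H_1+H_2),\label{E:super}\\
\int HG_j(H_0)\dd\mu_j\le\Psi_j(H)^{1/t}\Psi_j(H_0)^{1-1/t}.\label{E:hold}
\end{gather}
The first inequality follows from the monotonicity of $G_j$. The second follows
from the tangent inequality at $H_0$, applied to the best multiple of $H$.

Put $\J(f)=\frac1q\Phi(f)-\frac1p\|f\|_p^p$, and call $f$ a \emph{subsolution}
if $f^{p-1}\le B_0(f)$.

\begin{lemma}\label{L:var}
Assume~\eqref{H}.

\textup{(i)} If $q<p$, then $\J$ has a unique maximizer $U$. It is the largest
subsolution, and $\|U\|_p^p=\Phi(U)=C^r$. The corresponding function $U_j[W]$
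for a head increases with $W$ and satisfies the analogue of~\eqref{E:hom}.

\textup{(ii)} If $f$ maximizes $\J$ and $s<p$, then $U_{j-1}[B_{j-1}(f)]=f$.

\textup{(iii)} If $q<p$, $u=U_{j-1}[W]$ and $v=\min(u,U)$, then
\[
\Phi(u)-\Phi(v)\le t\int W\dd(\nu(u)-\nu(v)).
\]
\end{lemma}

\begin{proof}
(i) Every subsolution satisfies $\|f\|_p^p\le\Phi(f)\le C^q\|f\|_p^q$. So the
supremum $U$ of all subsolutions is finite, and it is a subsolution by
monotonicity. A maximizer $f$ exists and satisfies $f^{p-1}=B_0(f)$ wherever
$f>0$. Hence $f\le U$ and
\[
\J(U)\ge\big(\tfrac1q-\tfrac1p\big)\|U\|_p^p\ge
\big(\tfrac1q-\tfrac1p\big)\|f\|_p^p=\J(f),
\]
which forces $f=U$. Maximizing $\J$ along rays shows that $U$ is extremal, so
$\Phi(U)=\|U\|_p^p=C^r$. Finally, a subsolution for $W$ is a subsolution for
every larger weight, and homogeneity is clear.

(ii) By the convexity of $\Psi_j$, every $h$ satisfies
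\[
\tfrac1q(\Phi(h)-\Phi(f))\ge\tfrac1s\int B_{j-1}(f)\dd(\nu(h)-\nu(f)).
\]
Thus $f$ also maximizes the functional of the head with weight $B_{j-1}(f)$.

(iii) Let $z=\max(u,U)$. We have $u-v=z-U$ and $v\le U$, and the gradient of
$\Phi$ preserves order. Hence $\Phi(u)-\Phi(v)\le\Phi(z)-\Phi(U)$. Also
$u^p-v^p=z^p-U^p$, so $\J(u)-\J(v)\le\J(z)-\J(U)\le0$. Together with the
maximality of $u$ for the head, this gives
\[
\tfrac1q(\Phi(u)-\Phi(v))\le\tfrac1p\int(u^p-v^p)\dd\mu_0
\le\tfrac1s\int W\dd(\nu(u)-\nu(v)).\qedhere
\]
\end{proof}

From now on $f$ is an extremal function, and $f=U$ when $q<p$. We abbreviate
$F_l(f)$, $B_l(f)$ and $G_l(F_l(f))$ to $F_l$, $B_l$ and $G_l$. If $m_l<1$, we
read $0^{m_l-1}$ as $0$. For a dyadic cube $Q$ not smaller than a cell, put
\begin{align*}
\alpha_j(Q)&=\nu(f)(Q), &
F_j\langle Q\rangle&=\sum_{I\supset Q,\ J}\lambda_j(I,J)\alpha_j(J),\\
\beta_j(Q)&=\int_QG_j\dd\mu_j, &
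B_{j-1}\langle Q\rangle&=\sum_{I,\ J\supset Q}\lambda_j(I,J)\beta_j(I).
\end{align*}
The sums on the right increase as $Q$ shrinks. On cells they equal $F_j$ and
$B_{j-1}$.

\begin{lemma}\label{L:low}
Let $1<q<p$ and assume~\eqref{H}. Then $a_j(Q)\ls\alpha_j(Q)$ and
$b_j(Q)\ls\beta_j(Q)$ for every occurring cube $Q$. Consequently,
\[
\bF_j\ls F_j,\qquad \bB_j\ls B_{j-1},\qquad \bH_j\ls F_j,\qquad S\ls U .
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{P} for the head, it suffices to prove the first two
estimates with $U_{j-1}$ in place of $S_{j-1}$ in the definitions of $\phi$ and
$\psi$. Fix $L>0$ and put $\theta=(q-s)/(p-s)<1$. Note that
\[
\kappa(1-\theta)=\frac s{p-s},\qquad \kappa^*(1-\theta)=t-1 .
\]

Let $\phi=U_{j-1}[\chi_Q]$, so that $\nu(\phi)(Q)=\|\phi\|_p^p$. Let
$X=Q\cap\{B_{j-1}(\phi)\ge L\}$ and $x=\nu(\phi)(X)/\|\phi\|_p^p$; we may assume
$x>0$. Apply Lemma~\ref{L:var}(iii) with $W=\gamma\chi_Q$, so that
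$u=\gamma^{1/(p-s)}\phi$. Since $B_{j-1}(v)\le B_{j-1}(u)$,
\[
\gamma^\theta L\,(\nu(u)-\nu(v))(X)\le\int B_{j-1}(u)\dd(\nu(u)-\nu(v))
\le\Phi(u)-\Phi(v)\le t\gamma\,\nu(u)(Q).
\]
Choosing $\gamma^{1-\theta}=Lx/(2t)$, we obtain
\[
\alpha_j(Q)\ge\nu(v)(X)\ge\tfrac12\gamma^{s/(p-s)}x\|\phi\|_p^p
\approx L^\kappa x^{1+\kappa}\|\phi\|_p^p .
\]
The supremum over $L$ gives $a_j(Q)\ls\alpha_j(Q)$.

Next let $\psi=U_{j-1}[T_j^*g_{j,Q}]$ and $X=\{F_j(\psi)\ge L\}$. Let
$x=\int_Xg_{j,Q}\dd\mu_j/\Psi_j(\chi_Q)$; again we may assume $x>0$. Apply
Lemma~\ref{L:var}(iii) with $W=T_j^*g$, where
\[
g=\chi_QG_j(\gamma\chi_Q)=\gamma^{t-1}g_{j,Q}.
\]
Then $F_j(u)=\gamma^\theta F_j(\psi)$. Put $Z=F_j(u)-F_j(v)$ and
$D=\int Zg\dd\mu_j$. By~\eqref{E:super} and the lemma, $\Psi_j(Z)\le tD$. Now
\eqref{E:hold} yields
\[
D\le t^{1/(t-1)}\Psi_j(\gamma\chi_Q)\le3\Psi_j(\gamma\chi_Q).
\]
The function $H=\chi_Q\min(F_j(v),\gamma^\theta L)$ is at least
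$\gamma^\theta L-Z$ on $X\cap Q$. Hence
\[
\int Hg\dd\mu_j\ge(\gamma^{\theta-1}Lx-3)\,\Psi_j(\gamma\chi_Q).
\]
Choose $\gamma^{1-\theta}=Lx/4$. By~\eqref{E:hold},
$\Psi_j(H)\ge\Psi_j(\gamma\chi_Q)$. On the other hand, $H\le F_j$ gives
$\Psi_j(H)\le\gamma^\theta L\beta_j(Q)$. Therefore
\[
\beta_j(Q)\ge\gamma^{t-\theta}L^{-1}\Psi_j(\chi_Q)
\approx L^{\kappa^*}x^{1+\kappa^*}\Psi_j(\chi_Q),
\]
and so $b_j(Q)\ls\beta_j(Q)$.

The bounds for $\bF_j$ and $\bB_j$ follow by summation. By
Lemma~\ref{L:var}(i),(ii), the inequality $W\ls B_{j-1}$ implies
$S_{j-1}[W]\ls U_{j-1}[W]\ls U$. Applying this twice gives the bounds for
$\bH_j$ and $S$.
\end{proof}

We now introduce the Markov chain. Assume that $C>0$, and scale $\mu_n$ and $f$
so that $C=\|f\|_p=\Phi(f)=1$. Lagrange's rule gives $f^{p-1}=B_0$ wherever
$f>0$.

A \emph{path} consists of vertices $y_0,\dots,y_n$, one in each layer, and of
pairs $(I_j,J_j)$ such that $y_{j-1}\subset J_j$ and $y_j\subset I_j$. Its
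probability is
\[
\pi=F_n(y_n)^{m_n}\mu_n(y_n)\prod_{j=1}^n
\frac{\lambda_j(I_j,J_j)\,\nu(f)(y_{j-1})}{F_j(y_j)} .
\]
Only paths of positive probability are considered. The vertices form a Markov
chain. By downward induction, the law of $y_l$ is
$\pi_l=F_l^{m_l}B_l\,\mu_l$, and the law of $(y_{j-1},I_j,J_j,y_j)$ is
\begin{equation}\label{E:link}
\nu(f)(y_{j-1})\,\lambda_j(I_j,J_j)\,G_j(y_j)\mu_j(y_j).
\end{equation}
In particular, $\pi_0=f^p\mu_0$.

For a set $\E$ of paths, let $V_l=V_l(\E)$ be the set of its vertices in layer
$l$. We call a non-empty set $\E$ \emph{$\eta$-dense} if
\[
\pi(\E\cap\{y_l=y\})\ge\eta\,\pi_l(y)\qquad\text{for all $l$ and all }y\in V_l .
\]
In that case $\pi(\E)\le\pi_l(V_l)\le\pi(\E)/\eta$. We say \emph{dense} when
$\eta\gs1$. In statements involving a parameter $\varepsilon$, the constants may
also depend on $\varepsilon$.

\begin{lemma}[pruning]\label{L:prune}
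If $\pi(\E)\ge2\eta\sum_l\pi_l(V_l)>0$, then $\E$ contains an $\eta$-dense
subset of probability at least $\pi(\E)/2$.
\end{lemma}

\begin{proof}
As long as some vertex violates the definition, delete all paths through it.
The total loss is at most $\eta\sum_l\pi_l(V_l)$.
\end{proof}

The next lemma takes the place of a discretizing sequence.

\begin{lemma}[discretization]\label{L:disc}
Let $\pi(\E)\ge\varepsilon$. Then there are an index $j$ and dense subsets
$\E_{Q,k}$ of $\E$, called classes, with the following properties. Different
classes have no vertex in common, their total probability is $\gs1$, and one of
the following alternatives holds for all of them.
\begin{itemize}
\item[(I)] $Q$ is a maximal dyadic cube with $B_{j-1}\langle Q\rangle>2^k$.
The vertices of $\E_{Q,k}$ in layer $j-1$ lie in $Q$, and $B_{j-1}\approx2^k$ on
them.
\item[(II)] $Q$ is a maximal dyadic cube with $F_j\langle Q\rangle>2^k$.
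The vertices of $\E_{Q,k}$ in layer $j$ lie in $Q$, and $F_j\approx2^k$ on them.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\delta=\varepsilon/(4n)$. For a vertex $y$ of layer $j$ with $\pi_j(y)>0$,
choose $k\in\mathbb Z$ with $2^k<\delta F_j(y)\le2^{k+1}$. Let $Q\supset y$ be
the largest dyadic cube with $F_j\langle Q\rangle>2^k$. We call $(Q,k)$ the
\emph{label} of $y$ for the $j$-th operator. For a vertex of layer $j-1$, define
its label for the $j$-th operator in the same way, using $B_{j-1}$. Thus a path
has $2n$ labels, arranged in their natural order along it.

If $y\subset Q'\subset Q$, then
$2^k<F_j\langle Q'\rangle\le2^{k+1}/\delta$, and similarly for $B_{j-1}$. So the
cube $Q'$ leaves only boundedly many possibilities for $k$, while $Q'$ and $k$
determine $Q$. In other words:
\begin{equation}\label{E:few}
\text{an intermediate cube $Q'$ determines the label up to $O(1)$ choices.}
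\end{equation}

By~\eqref{E:link}, the conditional probability, given $y_j$, that
$F_j\langle I_j\rangle<\delta F_j(y_j)$ is at most $\delta$. The same holds for
$B_{j-1}\langle J_j\rangle<\delta B_{j-1}(y_{j-1})$, given $y_{j-1}$. We delete
all such paths, losing at most $\varepsilon/2$. On each remaining path, the cubes
of both labels for the $j$-th operator have side length at least $\ell(I_j)$.
The \emph{top} of a path is its first label with a cube of maximal side length,
together with the position of this label.

We claim that any one vertex $y_l$ determines the top up to $O(1)$ choices.
There are $2n$ possible positions, so fix one. If the top is a label of $y_l$,
there is nothing to prove. Otherwise, walk from $y_l$ towards the top, and list
the labels met. The list starts with the label of $y_l$ for the first operator
crossed, which is determined by $y_l$. Let $\ell_i$ be the largest side length
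among the first $i$ labels.

Every operator crossed before reaching the vertex of the $(i+1)$-st label has a
label among the first $i$. Hence that vertex lies within distance $\ls\ell_i$ of
$y_l$. If the new label has side length at least $\ell_i$, its cube contains the
dyadic cube $Q'$ of side $\ell_i$ around that vertex. Given $\ell_i$, there are
$O(1)$ choices of $Q'$, and so $O(1)$ choices of the label, by~\eqref{E:few}.
If the new label is smaller, then $\ell_{i+1}=\ell_i$. Induction on $i$ proves
the claim, since the top is at least as large as all labels before it.

Now let each vertex choose one of its possible tops, uniformly and
independently. Retain a path if all its $n+1$ vertices choose its top. Each path
is retained with probability $\gs1$, so for some outcome the retained paths have
$\pi$-measure $\gs1$. By the pigeonhole principle we may also fix the position
of the top. Apply Lemma~\ref{L:prune}, and group the remaining paths according
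to their top. Different groups have no common vertex, so each group is dense.
\end{proof}

On a dense set, lower bounds propagate from one layer to the next.

\begin{lemma}\label{L:prop}
Let $\E$ be dense. In \textup{(i)}, the sums run only over the pairs $(I,J)$
used by the paths of $\E$ for the $j$-th operator.

\textup{(i)} We have
\begin{align*}
F_j&\ls\sum\lambda_j(I,J)\,\nu(f)(J\cap V_{j-1})\,\chi_I &&\text{on }V_j,\\
B_{j-1}&\ls\sum\lambda_j(I,J)\Big(\int_{I\cap V_j}G_j\dd\mu_j\Big)\chi_J
&&\text{on }V_{j-1}.
\end{align*}

\textup{(ii)} If $h\gs f$ on $V_0$, then $F_l(h)\gs F_l$ on $V_l$ for all $l$.
If $H\gs F_j$ on $V_j$, then $\Psi_j(H)\gs\pi(\E)$. Under~\eqref{H}, the latter
hypothesis also gives $G_j(H)\gs G_j$ on $V_j$ and
$T_j^*(\chi_{V_j}G_j(H))\gs B_{j-1}$ on $V_{j-1}$.

\textup{(iii)} Assume~\eqref{H}, let $s<p$, and let $W\gs B_{j-1}$ on $V_{j-1}$.
Then $U_{j-1}[W]\gs f$ on $V_0$.

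\textup{(iv)} In the situation of \textup{(iii)}, suppose that $s=1$ or that
$\|U_{j-1}[W]\|_p^p\ls\pi(\E)$. Then there is a dense $\E'\subset\E$ with
$\pi(\E')\gs\pi(\E)$ such that $S_{j-1}[W]\gs f$ on $V_0(\E')$.
\end{lemma}

\begin{proof}
Part (i) follows from the definition of density and~\eqref{E:link}. Part (ii)
follows by applying the first estimate in (i) forward along the layers, and then
the second one backward. The backward step uses $m_l\ge1$.

For (iii), let $h=f\chi_{V_0}$, and run the same two recursions for the head
with weight $W$. They show that the function $B_0(h)$ of this head is
$\gs B_0=h^{p-1}$ on $V_0$. It is homogeneous in $h$ of degree $s-1<p-1$. Hence
$ch$ is a subsolution for some $c\gs1$, and Lemma~\ref{L:var}(i) applies.

In (iv), put $u=U_{j-1}[W]$. If $s=1$, then $S_{j-1}[W]=u$ and we take $\E'=\E$.
Otherwise let $Z=\{S_{j-1}[W]<c_\delta u\}$. By (iii) and Proposition~\ref{P} for
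the head,
\[
\pi_0(V_0\cap Z)\ls\int_Zu^p\dd\mu_0\le\delta\|u\|_p^p\ls\delta\,\pi(\E).
\]
Fix $\delta$ so that the left-hand side is at most $\pi(\E)/2$. Delete the paths
starting in $Z$, and apply Lemma~\ref{L:prune}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P}]
We may assume that $q>1$ and $C=1$. The upper bound is in Lemma~\ref{L:low}. For
the lower bound it suffices to show that every set $E$ with
$\pi_0(E)\ge\varepsilon$ contains a vertex at which $S\ge c_\varepsilon f$. Apply
Lemma~\ref{L:disc} to the set of paths starting in $E$.

\emph{Step 1: the choice of good cubes.} In case (I), put
\[
h(R)=B_{j-1}\langle R\rangle,\qquad \xi(R)=\alpha_j(R),\qquad W_R=h(R)\chi_R .
\]
In case (II), put
\[
h(R)=F_j\langle R\rangle,\quad \xi(R)=\beta_j(R),\quad
g_R=\chi_RG_j(h(R)\chi_R),\quad W_R=T_j^*g_R .
\]
Let $\Delta(R)$ be the difference between the values of $h$ at $R$ and at its
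dyadic parent. We consider only cubes with $\Delta(R)>0$. By~\eqref{E:link},
$\sum_R\Delta(R)\xi(R)=1$.

In both cases $W_R\le B_{j-1}$, so $u_R=U_{j-1}[W_R]\le f$ by
Lemma~\ref{L:var}. Moreover, $\|u_R\|_p^p=\int W_R\dd\nu(u_R)$. In case (I) this
gives
\begin{equation}\label{E:costI}
\|u_R\|_p^p\le h(R)\xi(R).
\end{equation}
In case (II) it gives
$\|u_R\|_p^p\le h(R)^{m_j-1}\int_RF_jB_j\dd\mu_j$. If $m_j>1$, then comparison
with an integral shows that
\[
\sum_{R\supset y}\Delta(R)h(R)^{m_j-2}\ls F_j(y)^{m_j-1}.
\]
Put $z(R)=h(R)\xi(R)$ in case (II) with $m_j=1$, and
$z(R)=h(R)\xi(R)+\|u_R\|_p^p$ in all other cases. We have shown that
\begin{equation}\label{E:z}
\sum_R\frac{\Delta(R)}{h(R)}z(R)\ls1 .
\end{equation}

Let $\E_R$ be the union of the classes $\E_{Q,k}$ with $Q\subset R$ and
$h(R)>2^{k-1}$. For these classes $h(R)\approx2^k$. For a fixed class, the sum
of $\Delta(R)$ over all such $R$ is at least $2^{k-1}$, because $h(Q)>2^k$.
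Hence
\[
\sum_R\frac{\Delta(R)}{h(R)}\pi(\E_R)\gs1 .
\]
Call $R$ \emph{good} if $\pi(\E_R)>cz(R)$. By~\eqref{E:z}, for a suitable
$c\gs1$,
\begin{equation}\label{E:good}
\sum_{R\text{ good}}\frac{\Delta(R)}{h(R)}\pi(\E_R)\gs1 .
\end{equation}

\emph{Step 2: the coefficients are sharp on good cubes.} Let $R$ be good. The
set $\E_R$ is dense, and $W_R\gs B_{j-1}$ on $V_{j-1}(\E_R)$. In case (II) the
latter follows from Lemma~\ref{L:prop}(ii). The hypothesis of
Lemma~\ref{L:prop}(iv) also holds: either $\|u_R\|_p^p\le z(R)$, or $m_j=1$, and
then $s=1$ by~\eqref{H}. We obtain a dense set $\E'\subset\E_R$, with vertex
sets $V_l'$, such that
\[
\pi(\E')\gs h(R)\xi(R),\qquad w:=S_{j-1}[W_R]\gs f\ \text{ on }V_0'.
\]

In case (I), $w$ is a multiple of $\phi_{j,R}$, and the quotient defining
$a_j(R)$ does not change when $\phi_{j,R}$ is multiplied by a constant. The set
$V_{j-1}'$ lies in $R$, and $B_{j-1}\approx h(R)$ on it. Lemma~\ref{L:prop}(ii)
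gives
\[
B_{j-1}(w)\gs h(R)\ \text{ on }V_{j-1}',\qquad
\nu(w)(V_{j-1}')\gs\frac{\pi(\E')}{h(R)}\gs\xi(R).
\]
By~\eqref{E:costI}, $\|w\|_p^p\ls h(R)\xi(R)$. Therefore
$a_j(R)\gs\xi(R)=\alpha_j(R)$.

In case (II), homogeneity shows that
\[
b_j(R)=\Psi_j(h(R)\chi_R)^{-\kappa^*}\langle F_j(w),g_R\mu_j\rangle_{\kappa^*}.
\]
Here $\Psi_j(h(R)\chi_R)\le h(R)\xi(R)$, since $h(R)\chi_R\le F_j$. On $V_j'$ we
have $F_j(w)\gs F_j\approx h(R)$ and $g_R\gs G_j$. Thus
$\int_{V_j'}g_R\dd\mu_j\gs\pi(\E')/h(R)\gs\xi(R)$, and
$b_j(R)\gs\xi(R)=\beta_j(R)$.

\emph{Step 3: the potentials are sharp.} We construct a dense set $\mathcal K$ of
paths starting in $E$ such that
\begin{equation}\label{E:K}
\pi(\mathcal K)\gs1,\qquad \bH_j\gs F_j\ \text{ on }V_j(\mathcal K).
\end{equation}

In case (I), consider the paths that start in $E$ and for which $J_j$ is good.
By the Markov property and~\eqref{E:link}, their probability is
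\[
\sum_{R\text{ good}}\Delta(R)\sum_{y\subset R}
\frac{\pi(y_0\in E,\ y_{j-1}=y)}{B_{j-1}(y)}
\gs\sum_{R\text{ good}}\frac{\Delta(R)}{h(R)}\pi(\E_R)\gs1 .
\]
Prune them to a dense set $\mathcal K$. By Lemma~\ref{L:prop}(i) and Step 2,
$\bF_j\gs F_j$ on $V_j(\mathcal K)$. This proves~\eqref{E:K}. It also shows, by
Lemma~\ref{L:prop}(ii), that
\begin{equation}\label{E:A5}
\Psi_j(\bF_j)\gs1 .
\end{equation}

In case (II), let $V$ be the set of all vertices of the classes in layer $j$.
Consider the paths for which $y_j\in V$ and $I_j$ is good. By~\eqref{E:good},
their probability is
\[
\sum_{R\text{ good}}\Delta(R)\int_{R\cap V}G_j\dd\mu_j\gs1 .
\]
Prune them to a dense set $\mathcal H$. By Lemma~\ref{L:prop}(i) and Step 2,
$\bB_j\gs B_{j-1}$ on $V_{j-1}(\mathcal H)$. Lemma~\ref{L:prop}(iii) and
Lemma~\ref{L:low} give
\begin{equation}\label{E:A6}
\|U_{j-1}[\bB_j]\|_p\approx1 .
\end{equation}
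By Lemma~\ref{L:prop}(iv) and (ii), there is a set $V'\subset V$ with
$\pi_j(V')\gs1$ on which $F_j(S_{j-1}[\bB_j])\gs F_j$. The classes are dense, so
those of their paths that pass through $V'$ have probability $\gs1$. These paths
start in $E$. Pruning them gives~\eqref{E:K}.

\emph{Step 4: conclusion.} Put $W=T_j^*G_j(\bH_j)$. By~\eqref{E:K} and
Lemma~\ref{L:prop}(ii), $W\gs B_{j-1}$ on $V_{j-1}(\mathcal K)$. By
Lemma~\ref{L:low}, $W\ls B_{j-1}$ everywhere, so $\|U_{j-1}[W]\|_p\ls1$.
Lemma~\ref{L:prop}(iv) now provides a vertex of $E$ at which
$S\ge S_{j-1}[W]\gs f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
We first prove necessity, that is, the lower bounds for $C$.

(a) For every function $h$ and every cube $Q$,
\[
F_j(h)\ge k_{j,Q}\,\nu(h)(Q),\qquad F_j(h)\ge\chi_Q\int k_j^Q\dd\nu(h).
\]
Apply $\Psi_j$, recall that $st=q$, and take the supremum over $\|h\|_p\le1$.
This gives $A_1,A_2\le C$.

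(b) Clearly $A_3\le C$. By~\eqref{E:hold},
\[
\int T_j^*g_{j,Q}\dd\nu(h)=\int F_j(h)g_{j,Q}\dd\mu_j
\le C^s\|h\|_p^s\,\Psi_j(\chi_Q)^{1-s/q},
\]
so $A_4\le C$.

(c) Proposition~\ref{P} gives $\|S\|_p^p\approx C^r$. By Lemmas~\ref{L:var}
and~\ref{L:low},
\[
\Psi_j(\bF_j)\ls\Phi(U)=C^r,\qquad
C_{j-1}[\bB_j]^{\frac{ps}{p-s}}=\|U_{j-1}[\bB_j]\|_p^p\ls C^r .
\]

We turn to sufficiency, and normalize $C=1$ as before. In (c), take the whole
first layer as $E$ in the preceding proof. Then~\eqref{E:A5} or~\eqref{E:A6}
gives $A_5+A_6\gs1$. For (a) and (b), apply Lemma~\ref{L:disc} to the set of all
paths.

(a) Take any class $\E=\E_{Q,k}$ and put $h=f\chi_{V_0}$. By
Lemma~\ref{L:prop}(ii),
\[
\pi(\E)\ls\Phi(h)\le\|h\|_p^q\ls\pi(\E)^{q/p}.
\]
Since $q>p$, it follows that $\pi(\E)\gs1$.

In case (II), we have on $V_j$
\[
F_j\ls F_j\langle Q\rangle=\int k_j^Q\dd\nu(f)\le C_{j-1}[k_j^Q]^s .
\]
As $V_j\subset Q$, Lemma~\ref{L:prop}(ii) gives
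$1\ls C_{j-1}[k_j^Q]^q\,\Psi_j(\chi_Q)\le A_2^q$.

In case (I), given $y_{j-1}=y\in V_{j-1}$, the conditional probability that
$J_j\supset Q$ equals $B_{j-1}\langle Q\rangle/B_{j-1}(y)\gs1$. Hence the paths
with $y_{j-1}\subset Q\subset J_j$ have probability $\gs1$. Prune them to a
dense set. By Lemma~\ref{L:prop}(i), on its vertices in layer $j$,
\[
F_j\ls k_{j,Q}\,\nu(f)(Q)\le k_{j,Q}\,C_{j-1}[\chi_Q]^s .
\]
Lemma~\ref{L:prop}(ii) gives $A_1\gs1$.

(b) Here $m_n>1$, so $s<p$ for every $j$. Moreover, $f$ maximizes $\J$, because
$\J\le0=\J(f)$.

In case (I), put $u_{Q,k}=U_{j-1}[2^k\chi_Q]$. By Lemma~\ref{L:var},
$u_{Q,k}\le f$. The cubes with a given $k$ are disjoint, so
$\sum2^k\chi_Q\le2B_{j-1}$. Thus
\[
\sum_{Q,k}\|u_{Q,k}\|_p^p\le\sum_{Q,k}2^k\nu(f)(Q)\le2 .
\]
Hence some class satisfies $\pi(\E_{Q,k})\gs\|u_{Q,k}\|_p^p$. By
Lemma~\ref{L:prop}(iv) and (ii), the function $w=S_{j-1}[2^k\chi_Q]$ satisfies
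\[
\Phi(w)\gs\pi(\E_{Q,k})\gs\|u_{Q,k}\|_p^p\gs\|w\|_p^p,\qquad \Phi(w)>0 .
\]
In view of~\eqref{E:hom} and $p=q$, this means that $A_3\gs1$.

In case (II), \eqref{E:super} gives
$\sum_{Q,k}\Psi_j(2^k\chi_Q)\le\Psi_j(2F_j)\ls1$. Hence some class $\E=\E_{Q,k}$
satisfies $\pi(\E)\gs\Psi_j(2^k\chi_Q)$. Put $h=f\chi_{V_0}$ and
$g=\chi_QG_j(2^k\chi_Q)$. By Lemma~\ref{L:prop}(ii), $F_j(h)g\gs F_jG_j$ on
$V_j$. Therefore
\[
\pi(\E)\ls\int F_j(h)g\dd\mu_j
\le A_4^s\,\Psi_j(2^k\chi_Q)^{1-s/q}\|h\|_p^s\ls A_4^s\,\pi(\E),
\]
and $A_4\gs1$. The proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor}]
Take $m_1=\dots=m_{n-1}=1$ and $m_n=q$. Then $s=1$ for every $j$, and
\[
C_{j-1}[W]=\|L_jW\|_{p'},\qquad S_{j-1}[W]=(L_jW)^{p'-1},\qquad
\Psi_j(H)=\|M_jH\|_q^q .
\]
Parts (a) and (c) are thus special cases of Theorem~\ref{T:main}. In (b), the
first quotient is the one in $A_3$. Since $g_{j,Q}=\chi_QM_j^*\zeta$ and
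$\Psi_j(\chi_Q)^{1/q'}=\|\zeta\|_{q'}$, the quotient in $A_4$ is at most
$\|T^*\zeta\|_{p'}/\|\zeta\|_{q'}$, which is at most $C$.
\end{proof}

\end{document}
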